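\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\S{{\mathbb{S}}}
\def\re{{\mathrm{Re}\,}}

\begin{document}
\title[Eigenvalue multiplicities and the diameter]
{Eigenvalue multiplicities and the diameter of two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 53C22, 53C24}
\keywords{Laplace eigenvalues, multiplicity, diameter, maximally degenerate
metric, Zoll surface, Green function}

\begin{abstract}
We prove that a smooth Riemannian two-sphere of diameter $d$ is round if its
distinct Laplace eigenvalues satisfy $\liminf (d\sqrt{\lambda_k}/\pi-k)>0$.
Nothing is assumed about curvature, symmetry or multiplicities. Yau asked
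whether the multiplicities $1,3,5,\dots$ characterise the round sphere, and
Engman and Zelditch confirmed this among surfaces of revolution. Our theorem
confirms it among all metrics of area $4\pi$ and diameter at least $\pi$, and
among all metrics invariant under a single half-turn. The question for general
metrics is not settled. We also show that on any closed $n$-manifold the above
lower limit is at most $(n-1)/2$, its value for the round sphere.
\end{abstract}

\maketitle

\section{Introduction}
The distinct eigenvalues of the Laplacian of the unit sphere $\S^2$ are the
numbers $k(k+1)$, and their multiplicities are $2k+1$. Yau \cite{Y} asked whether
the sequence of multiplicities already determines the round metric up to scale.
A metric on $\S^2$ with these multiplicities is called \textit{maximally
degenerate}.

Zelditch \cite{Z1} proved that a maximally degenerate metric is a Zoll metric,
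that is, all its geodesics are closed. This was also found by S.-Y. Cheng
(see \cite{E2}). It leaves many candidates, since Guillemin \cite{G} constructed
a Zoll deformation of the round metric from every odd function on $\S^2$. Yau's
question has an affirmative answer for surfaces of revolution, by Engman
\cite{E1} and Zelditch \cite{Z1}, and for metrics that descend to the projective
plane \cite{Z1}. We know of no other cases in the literature; an account of the
problem is given in \cite{Z2}.

Engman's proof separates variables and computes the trace of the Green operator
in each Fourier mode. With the same trace formula he showed \cite{E2} that, on a
sphere of revolution of area $4\pi$, the $k$-th distinct eigenvalue is at most
$k(k+1)$ for infinitely many $k$. He conjectured that the symmetry is unnecessary
in both results.

The purpose of this paper is to replace the symmetry by a condition on the
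diameter. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of a
closed manifold of diameter $d$. We consider the scale invariant quantity
\begin{equation*}
\beta=\liminf_{k\to\infty}\Big(\frac{d}{\pi}\sqrt{\lambda_k}-k\Big),
\end{equation*}
which equals $1/2$ for the round two-sphere. Our main result states that
\textit{every other smooth metric on $\S^2$ has $\beta\leq0$}. In dimension $n$
we obtain the sharp bound $\beta\leq(n-1)/2$. This is a Riemannian counterpart of
the fact that the diameter of a connected graph is smaller than the number of
its distinct eigenvalues \cite{Bi}.

It follows that a maximally degenerate metric of area $4\pi$ is round if its
diameter is at least $\pi$. This applies whenever the cut locus of one point is a
single point, and whenever there is an orientation preserving isometry of order
two. Thus the circle of isometries in the theorem of Engman and Zelditch can be
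reduced to one half-turn. Engman's conjecture on the size of the distinct
eigenvalues also follows for diameter at least $\pi$. We fall short of a complete
answer to Yau's question, because our method does not apply to Zoll metrics of
area $4\pi$ and diameter less than $\pi$.

The proof evaluates the resolvent kernel and its derivatives at two points at
distance $d$. When $\beta>0$, finite propagation speed forces these functions of
the spectral parameter to become polynomials once their poles are cleared. This
use of entire functions is in the tradition of Borg \cite{Bo} and Hochstadt
\cite{Ho} for Hill's equation. From the derivatives of type $(j,0)$ and $(0,j)$
we then form a chain of determinants. Conformal invariance gives their expansion
at the eigenvalue zero, which takes the place of Engman's trace formula. Counting
their zeros, we find that the metric attains equality in Hersch's inequality
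\cite{H}.

Section 2 contains the notation, the results we quote and an estimate for the
resolvent. The determinants are defined and expanded in Section 3. The main
theorems are stated and proved in Section 4, and Section 5 applies them to
maximally degenerate metrics.

\section{Preliminaries}
Let $M$ be a closed connected $n$-dimensional manifold with a smooth Riemannian
metric, volume $A$ and diameter $d$. Throughout,
$0=\lambda_0<\lambda_1<\cdots$ are the \textit{distinct} eigenvalues of
$-\Delta$. We write $m_k$ for the multiplicity of $\lambda_k$, and $E_k$ both for
the orthogonal projection onto its eigenspace and for the kernel of this
projection. A metric on a sphere is \textit{round} if it has constant positive
curvature. The letter $C$ denotes constants that do not depend on the spectral
parameter.

Two classical facts about the first eigenvalue will be used.

\begin{proposition}\cite{C,H}\label{first}
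For any smooth metric on $\S^2$ the following hold:

(i) $m_1\leq3$.

(ii) $\lambda_1A\leq8\pi$, with equality if and only if the metric is round.
\end{proposition}

The resolvent
\begin{equation*}
R(\lambda)=(-\Delta-\lambda)^{-1}=\sum_{k\geq0}\frac{E_k}{\lambda_k-\lambda}
\end{equation*}
has a kernel $G(x,y;\lambda)$. Away from the diagonal, $G$ solves
$(\Delta+\lambda)u=0$ in each variable. By elliptic regularity it is smooth
there, and each of its derivatives is meromorphic in $\lambda$. The principal
part at $\lambda_k$ is the corresponding derivative of
$E_k(x,y)/(\lambda_k-\lambda)$. In particular, near $\lambda=0$ we have
\begin{equation}\label{laurent}
G(x,y;\lambda)=-\frac{1}{A\lambda}+g(x,y)+\lambda h(x,y)+O(\lambda^2),
\end{equation}
and this expansion may be differentiated in $x$ and $y$ for $x\neq y$. Here $g$
is the symmetric Green function, determined by
\begin{equation*}
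-\Delta g(x,\cdot)=\delta_x-\frac1A,\qquad\int_Mg(x,\zeta)\,dA(\zeta)=0,
\end{equation*}
and
\begin{equation*}
h(x,y)=\int_Mg(x,\zeta)g(\zeta,y)\,dA(\zeta).
\end{equation*}

By a \textit{derivative of order $a$ at $p$} we mean a linear differential
operator of order at most $a$, with complex coefficients, followed by evaluation
at $p$. If $D$ and $D'$ are derivatives at distinct points $p$ and $q$, then
$DD'G(\lambda)$ denotes the number obtained by applying $D$ to $G$ in $x$ and
$D'$ in $y$. The next lemma is an instance of the method of Cheeger, Gromov and
Taylor \cite{CGT}. We give the proof because the exact power of $|\tau|$ matters.

\begin{lemma}\label{res}
Let $D,D'$ be derivatives of orders $a,b$ at points $p,q$ at distance $\ell>0$.

(i) For every $\lambda$ outside the spectrum,
\begin{equation*}
|DD'G(\lambda)|\leq C(1+|\lambda|)^{(n+a+b)/2}\,\|R(\lambda)\|_{L^2\to L^2}.
\end{equation*}

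(ii) For $|\tau|\geq1$ and $|\arg\tau|\leq\pi/4$,
\begin{equation*}
|DD'G(-\tau^2)|\leq C|\tau|^{n-2+a+b}e^{-\ell\,\re\tau}.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $r_0>0$ smaller than $\ell/3$ and than the injectivity radius. Put
$r=r_0(1+|\lambda|)^{-1/2}$, and let $B,B'$ be the balls of radius $r$ about
$p,q$. Since $r^2|\lambda|\leq r_0^2$, interior elliptic estimates on the
rescaled ball give
\begin{equation}\label{int}
|Du|\leq Cr^{-a-n/2}\|u\|_{L^2(B)}
\end{equation}
for every solution of $(\Delta+\lambda)u=0$ on $B$. We apply this to
$u=R(\lambda)f$, where $f$ is supported in $B'$. By duality, the function
$v(y)=DG(\cdot,y;\lambda)$ satisfies
\begin{equation*}
\|v\|_{L^2(B')}\leq Cr^{-a-n/2}\|1_BR(\lambda)1_{B'}\|.
\end{equation*}
Now $(\Delta+\lambda)v=0$ on $B'$, so the analogue of (\ref{int}) at $q$ yields
\begin{equation}\label{loc}
|DD'G(\lambda)|\leq Cr^{-n-a-b}\|1_BR(\lambda)1_{B'}\|.
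\end{equation}
This proves (i).

For $\re\tau>0$, the spectral theorem gives
\begin{equation*}
R(-\tau^2)=\frac1\tau\int_0^\infty e^{-\tau t}\cos\big(t\sqrt{-\Delta}\big)\,dt.
\end{equation*}
The operator $1_B\cos(t\sqrt{-\Delta})1_{B'}$ has norm at most one. It vanishes
for $0\leq t<\ell-2r$, because waves propagate with unit speed. Therefore
\begin{equation*}
\|1_BR(-\tau^2)1_{B'}\|\leq\frac{e^{-(\ell-2r)\re\tau}}{|\tau|\,\re\tau}.
\end{equation*}
In the given sector we have $\re\tau\geq|\tau|/\sqrt2$ and
$r_0/\sqrt2\leq r|\tau|\leq r_0$. Hence (ii) follows from (\ref{loc}).
\end{proof}

\section{The two-point determinants}
In this section $M$ is the two-sphere with an arbitrary smooth metric, and $p,q$
are any two distinct points. By the uniformisation theorem there is a conformal
diffeomorphism $z:M\rightarrow\mathbb{C}\cup\{\infty\}$ with $z(p)=0$ and
$z(q)=\infty$. Then $w=1/z$ is a conformal coordinate centred at $q$. For
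$j\geq0$ we set
\begin{equation*}
D_ju=\frac{1}{j!}\frac{\partial^ju}{\partial z^j}(p),\qquad
D_{-j}u=\frac{1}{j!}\frac{\partial^ju}{\partial\bar z^j}(p),
\end{equation*}
\begin{equation*}
D'_ju=\frac{1}{j!}\frac{\partial^ju}{\partial w^j}(q),\qquad
D'_{-j}u=\frac{1}{j!}\frac{\partial^ju}{\partial\bar w^j}(q).
\end{equation*}
For a function $F(x,y)$ that is smooth near $(p,q)$ and for $j,l\in\mathbb{Z}$,
we abbreviate $D_jD'_lF$ to $F_{jl}$.

\begin{definition}
The $r$-th two-point determinant of $M$ at $(p,q)$ is the meromorphic function
\begin{equation*}
W_r(\lambda)=\det\big(G_{jl}(\lambda)\big)_{-r\leq j,l\leq r},\qquad r\geq0.
\end{equation*}
\end{definition}

Thus $W_0(\lambda)=G(p,q;\lambda)$ has a simple pole at $\lambda=0$. To first
order at this point, the quotients $W_r/W_0$ depend on the metric only through
its area.

\begin{proposition}\label{trace}
For every $r\geq1$ we have, as $\lambda\to0$,
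\begin{equation*}
\frac{W_r(\lambda)}{W_0(\lambda)}
=c_r\Big(1+\frac{A\lambda}{2\pi}\sum_{j=1}^r\frac1j+O(\lambda^2)\Big),
\qquad c_r=\prod_{j=1}^r\frac{1}{(4\pi j)^2}.
\end{equation*}
\end{proposition}

If $p,q$ are the poles of a surface of revolution, the matrix $(G_{jl})$ is
diagonal, and the proposition corresponds to the trace formula of \cite{E1}. For
the general case we use the functions
\begin{equation*}
L(x,y)=-\frac{1}{2\pi}\log|1-z(x)w(y)|,\qquad
I(x,y)=\int_ML(x,\zeta)L(\zeta,y)\,dA(\zeta).
\end{equation*}
Where $|z(x)w(y)|<1$, we have
\begin{equation}\label{series}
L(x,y)=\sum_{j\geq1}\frac{1}{4\pi j}
\Big(z(x)^jw(y)^j+\overline{z(x)}^{\,j}\,\overline{w(y)}^{\,j}\Big).
\end{equation}

\begin{lemma}\label{diag}
The function $I$ is smooth near $(p,q)$, and $I_{jj}=A/(4\pi j)^2$ for every
$j\neq0$.
\end{lemma}
\begin{proof}
Since $I$ is real, we may assume that $j\geq1$. For
$f\in C_c^\infty(\mathbb{C})$, consider the smooth function
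\begin{equation*}
U(\xi)=-\frac{1}{2\pi}\int_{\mathbb{C}}\log\Big|1-\frac{\xi}{z}\Big|\,
z^jf(z)\,d\mu(z),
\end{equation*}
where $\mu$ is the Lebesgue measure. Then
\begin{equation*}
4\pi\frac{\partial U}{\partial\xi}
=\int_{\mathbb{C}}\frac{z^jf(z)}{z-\xi}\,d\mu
=\sum_{l=0}^{j-1}\xi^l\int_{\mathbb{C}}z^{j-1-l}f\,d\mu
+\xi^j\int_{\mathbb{C}}\frac{f(z)}{z-\xi}\,d\mu .
\end{equation*}
The last integral is a smooth function of $\xi$. Differentiating $j-1$ more times
at $\xi=0$, we find
\begin{equation}\label{cauchy}
\frac{1}{j!}\frac{\partial^jU}{\partial\xi^j}(0)
=\frac{1}{4\pi j}\int_{\mathbb{C}}f\,d\mu .
\end{equation}

Choose a smooth function $\chi$ on $M$ that equals $1$ near $p$ and $0$ near $q$.
Write $I=I^1+I^2$, where $I^1$ and $I^2$ are the integrals against $\chi\,dA$ and
$(1-\chi)\,dA$. For $y$ near $q$, the function $\chi(\zeta)L(\zeta,y)$ is smooth
in $(\zeta,y)$ and has compact support in the $z$-plane. Hence $I^1$ is smooth
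near $(p,q)$, and $D'_j$ may be applied under the integral sign. By
(\ref{series}),
\begin{equation*}
D'_jI^1(x,\cdot)=\frac{1}{4\pi j}\int_ML(x,\zeta)\,z(\zeta)^j\chi(\zeta)\,dA(\zeta).
\end{equation*}
Taking $f\,d\mu=\chi\,dA$ in (\ref{cauchy}), we obtain
\begin{equation*}
I^1_{jj}=\frac{1}{(4\pi j)^2}\int_M\chi\,dA .
\end{equation*}
Exchanging the roles of $(p,z,x)$ and $(q,w,y)$ shows that $I^2$ is smooth near
$(p,q)$ and satisfies the same formula with $1-\chi$ in place of $\chi$. The sum
of the two formulas is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
We first observe that
\begin{equation}\label{cross}
L(x,y)=g(x,y)-g(p,y)-g(x,q)+g(p,q).
\end{equation}
Indeed, for fixed $x\neq q$, both sides are solutions of
$-\Delta u=\delta_x-\delta_p$ in the variable $y$, and both vanish at $y=q$. From
(\ref{series}) and (\ref{cross}) we get
\begin{equation}\label{gjl}
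g_{jl}=\frac{\delta_{jl}}{4\pi|j|},\qquad j,l\neq0 .
\end{equation}
We now insert (\ref{cross}) in the definition of $I$. Since $g$ has mean zero in
each variable,
\begin{align*}
I(x,y)={}&h(x,y)-h(p,y)-h(x,q)+h(p,q)\\
&+A\big(g(x,q)-g(p,q)\big)\big(g(p,y)-g(p,q)\big).
\end{align*}
Consequently,
\begin{equation}\label{Ijl}
I_{jl}=h_{jl}+Ag_{j0}g_{0l},\qquad j,l\neq0 .
\end{equation}

The quotient $W_r/W_0$ is the determinant of the Schur complement
\begin{equation*}
S_{jl}=G_{jl}-\frac{G_{j0}G_{0l}}{G_{00}},\qquad1\leq|j|,|l|\leq r .
\end{equation*}
The singular term of (\ref{laurent}) is independent of $x$ and $y$, so it appears
only in $G_{00}$, and $1/G_{00}=-A\lambda+O(\lambda^2)$. In view of (\ref{gjl})
and (\ref{Ijl}), this gives
\begin{equation*}
S_{jl}=\frac{\delta_{jl}}{4\pi|j|}+\lambda I_{jl}+O(\lambda^2).
\end{equation*}
Therefore
\begin{equation*}
\det(S_{jl})=c_r\Big(1+\lambda\sum_{1\leq|j|\leq r}4\pi|j|\,I_{jj}+O(\lambda^2)\Big),
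\end{equation*}
and Lemma \ref{diag} completes the proof.
\end{proof}

\section{A characterisation of the round sphere}
For a closed connected Riemannian manifold $M$ we put
\begin{equation*}
\beta(M)=\liminf_{k\to\infty}\Big(\frac{d}{\pi}\sqrt{\lambda_k}-k\Big)
\in[-\infty,+\infty].
\end{equation*}
The unit sphere $\S^n$ has $d=\pi$ and $\lambda_k=k(k+n-1)$, so that
$\beta(\S^n)=(n-1)/2$. Our main results are the following.

\begin{theorem}\label{main1}
Every closed connected Riemannian $n$-manifold $M$ satisfies
$\beta(M)\leq(n-1)/2$.
\end{theorem}

On the two-sphere, the extremal metric is unique and is separated from all the
others by a gap.

\begin{theorem}\label{main2}
Let $M$ be the two-sphere with a smooth Riemannian metric. If $\beta(M)>0$, then
$M$ is round.
\end{theorem}

In particular, the round metric is determined among all metrics on $\S^2$ by its
diameter and the set of its eigenvalues, without their multiplicities. Since
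$(k+1/4)^2<k(k+1)$ for $k\geq1$, Theorem \ref{main2} also gives the following
comparison. Its last assertion is the eigenvalue bound conjectured in \cite{E2},
for diameter at least $\pi$.

\begin{corollary}\label{comparison}
If a smooth metric on $\S^2$ is not round, then
\begin{equation*}
\lambda_k<\frac{\pi^2}{d^2}\,k(k+1)
\end{equation*}
for infinitely many $k$. In particular, every smooth metric on $\S^2$ of area
$4\pi$ and diameter at least $\pi$ has $\lambda_k\leq k(k+1)$ for infinitely many
$k$.
\end{corollary}

Both theorems rest on the next lemma. In its statement, a polynomial of negative
degree is understood to be zero.

\begin{lemma}\label{poly}
Let $M$ be a closed connected Riemannian $n$-manifold, and let $s>0$ be such that
$\sqrt{\lambda_k}\geq k+s$ for all large $k$. Put
\begin{equation*}
P(\lambda)=\prod_{k\geq1}\Big(1-\frac{\lambda}{\lambda_k}\Big).
\end{equation*}
If $D,D'$ are derivatives of orders $a,b$ at two points at distance $\pi$, then
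\begin{equation*}
\Psi(\lambda)=\lambda P(\lambda)\,DD'G(\lambda)
\end{equation*}
is a polynomial of degree at most $(n-1+a+b)/2-s$.
\end{lemma}
\begin{proof}
The product converges to an entire function, and $\lambda P(\lambda)$ vanishes at
every $\lambda_k$. The poles of $DD'G$ are simple, so $\Psi$ is entire.

We first estimate $\Psi$ on the half-plane $\re\lambda\leq0$. There we write
$\lambda=-\tau^2$ with $|\arg\tau|\leq\pi/4$. The quantity
\begin{equation*}
\Big|1+\frac{\tau^2}{t}\Big|^2=1+\frac{2\,\re\tau^2}{t}+\frac{|\tau|^4}{t^2}
\end{equation*}
is non-increasing in $t>0$. Moreover, for fixed $t,t'>0$ the quotient
$(1+\tau^2/t)/(1+\tau^2/t')$ is bounded in the sector, which takes care of the
finitely many $k$ with $\sqrt{\lambda_k}<k+s$. Hence
\begin{equation*}
|P(-\tau^2)|\leq C\prod_{k\geq1}\Big|1+\frac{\tau^2}{(k+s)^2}\Big|
=\frac{C\,\Gamma(1+s)^2}{|\Gamma(1+s+i\tau)\Gamma(1+s-i\tau)|}.
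\end{equation*}
Since $|\arg(\pm i\tau)|\leq3\pi/4$, Stirling's formula shows that
\begin{equation*}
\Gamma(1+s+i\tau)\Gamma(1+s-i\tau)=2\pi\tau^{1+2s}e^{-\pi\tau}\big(1+o(1)\big)
\end{equation*}
uniformly as $|\tau|\to\infty$ in the sector. Thus, for $|\tau|\geq1$,
\begin{equation}\label{P}
|P(-\tau^2)|\leq C|\tau|^{-1-2s}e^{\pi\,\re\tau}.
\end{equation}
The exponential cancels the one in Lemma \ref{res}(ii), and we obtain
\begin{equation}\label{left}
|\Psi(\lambda)|\leq C|\lambda|^{(n-1+a+b)/2-s}
\qquad\text{for }\re\lambda\leq0,\ |\lambda|\geq1 .
\end{equation}

Next we bound $\Psi$ on the whole plane. The operator
$\lambda P(\lambda)R(\lambda)$ acts on the constants as multiplication by
$-P(\lambda)$. On the eigenspace of $\lambda_k$, $k\geq1$, it acts as
multiplication by
\begin{equation*}
\frac{\lambda}{\lambda_k}\prod_{j\geq1,\,j\neq k}\Big(1-\frac{\lambda}{\lambda_j}\Big).
\end{equation*}
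Its norm is therefore at most $(1+|\lambda|/\lambda_1)P(-|\lambda|)$. From
(\ref{P}) and Lemma \ref{res}(i) we get
\begin{equation}\label{order}
|\Psi(\lambda)|\leq Ce^{4\sqrt{|\lambda|}}
\end{equation}
outside the spectrum, and by continuity everywhere.

Let $N\geq(n+a+b)/2$ be an integer. The function $\Psi(\lambda)/(1+\lambda)^N$ is
holomorphic on $\re\lambda\geq0$. It is bounded on the imaginary axis by
(\ref{left}), and has order at most $1/2$ by (\ref{order}). The
Phragm\'en--Lindel\"of principle shows that it is bounded on this half-plane.
Together with (\ref{left}), this means that $\Psi$ has polynomial growth on
$\mathbb{C}$. So $\Psi$ is a polynomial, and (\ref{left}) bounds its degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We rescale the metric so that $d=\pi$, and choose $p,q$ at distance $\pi$.
Suppose that there is a number $s$ with $(n-1)/2<s<\beta(M)$. By Lemma \ref{poly}
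with $a=b=0$, the function $\lambda P(\lambda)G(p,q;\lambda)$ vanishes
identically. This is impossible, since its value at $\lambda=0$ is $-1/A$ by
(\ref{laurent}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Again we may assume that $d=\pi$. We choose $p,q$ at distance $\pi$ and a number
$s$ with $0<s<\beta(M)$, and we use the notation of Section 3. By Lemma
\ref{poly}, the functions
\begin{equation*}
\Psi_{jl}(\lambda)=\lambda P(\lambda)G_{jl}(\lambda)
\end{equation*}
are polynomials with $2\deg\Psi_{jl}<1+|j|+|l|$. Degrees are integers, so
\begin{equation}\label{deg}
\deg\Psi_{jl}\leq\frac{|j|+|l|}{2}.
\end{equation}
We consider the polynomials
\begin{equation*}
Q_r=\det(\Psi_{jl})_{-r\leq j,l\leq r}=(\lambda P)^{2r+1}W_r .
\end{equation*}
Applying (\ref{deg}) to each term in the expansion of the determinant, we find
\begin{equation}\label{degQ}
\deg Q_r\leq\sum_{j=-r}^r|j|=r(r+1).
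\end{equation}
In particular $Q_0$ is constant, and $Q_0=-1/A$ by (\ref{laurent}).

Put $T=\sum_{k\geq1}1/\lambda_k$, so that
$P(\lambda)=1-T\lambda+O(\lambda^2)$. Since $Q_r=Q_0(\lambda P)^{2r}W_r/W_0$,
Proposition \ref{trace} gives
\begin{equation}\label{Q}
Q_r(\lambda)=-\frac{c_r}{A}\lambda^{2r}
\Big(1+\Big(\frac{A}{2\pi}\sum_{j=1}^r\frac1j-2rT\Big)\lambda+O(\lambda^2)\Big).
\end{equation}
We compare (\ref{degQ}) and (\ref{Q}) for $r=1$ and $r=2$.

\textit{(i) The first determinant.} The degree of $Q_1$ is at most two. Hence the
coefficient of $\lambda^3$ in (\ref{Q}) vanishes, that is,
\begin{equation}\label{T}
T=\frac{A}{4\pi}.
\end{equation}

\textit{(ii) The second determinant.} Let $u_1,\dots,u_{m_1}$ be a real
orthonormal basis of the eigenspace of $\lambda_1$. The principal part of $G$ at
$\lambda_1$ shows that
\begin{equation*}
\Psi_{jl}(\lambda_1)=-\lambda_1P'(\lambda_1)
\sum_{\alpha=1}^{m_1}(D_ju_\alpha)(D'_lu_\alpha).
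\end{equation*}
By Proposition \ref{first}(i), the $5\times5$ matrix
$(\Psi_{jl}(\lambda_1))_{-2\leq j,l\leq2}$ has rank at most three. After a
constant change of basis, two columns of $(\Psi_{jl})$ are therefore divisible by
$\lambda-\lambda_1$. So $Q_2$ has a zero of order at least two at $\lambda_1$. By
(\ref{Q}) it has a zero of order exactly four at the origin, and by (\ref{degQ})
its degree is at most six. These zeros exhaust the degree, and thus
\begin{equation*}
Q_2(\lambda)=-\frac{c_2}{A}\lambda^4\Big(1-\frac{\lambda}{\lambda_1}\Big)^2 .
\end{equation*}
Comparing the coefficient of $\lambda^5$ with (\ref{Q}) and using (\ref{T}), we
obtain
\begin{equation*}
\frac{2}{\lambda_1}=4T-\frac{3A}{4\pi}=\frac{A}{4\pi}.
\end{equation*}
Hence $\lambda_1A=8\pi$, and $M$ is round by Proposition \ref{first}(ii).
\end{proof}

\section{Maximally degenerate metrics}
Recall that a smooth metric on $\S^2$ is maximally degenerate if $m_k=2k+1$ for
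every $k\geq0$. We need the following description of such metrics. The closedness
of the geodesics and the eigenvalue asymptotics are due to Zelditch (see also
\cite[Section 1]{Z2}). That the geodesics are simple and have a common length is
a theorem of Gromoll and Grove, and the value of this length follows from
Weinstein's volume formula.

\begin{proposition}\cite{GG,W,Z1}\label{zoll}
For a maximally degenerate metric of area $4\pi$ on $\S^2$, every geodesic is a
simple closed curve of length $2\pi$, and $\lambda_k=k(k+1)+O(1)$.
\end{proposition}

Zelditch shows that the error term even decays rapidly, but we do not use this.
The diameter of such a metric is at most $\pi$, with equality precisely when some
geodesic minimises over half of its length.

\begin{theorem}\label{yau}
For a maximally degenerate metric of area $4\pi$ on $\S^2$, each of the following
conditions implies all the others:

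(i) The metric is round.

(ii) The diameter is at least $\pi$.

(iii) The cut locus of some point consists of a single point.

(iv) There is an orientation preserving isometry of order two.
\end{theorem}
\begin{proof}
Clearly (i) implies the other three conditions. Assume (ii). Proposition
\ref{zoll} gives $\sqrt{\lambda_k}-k\to1/2$, so $\beta\geq1/2$, and (i) follows
from Theorem \ref{main2}.

To deduce (ii) from (iii) or (iv), it suffices to find points $p,q$ at distance
$\ell>0$ and a unit speed geodesic $\gamma$ such that
\begin{equation}\label{loop}
\gamma(0)=p,\qquad\gamma(\ell)=\gamma(-\ell)=q .
\end{equation}
Indeed, $\gamma$ is a simple closed curve of length $2\pi$. So (\ref{loop})
forces $2\ell$ to be a positive multiple of $2\pi$, whence $d\geq\ell\geq\pi$.

If the cut locus of $p$ is $\{q\}$, then every geodesic issuing from $p$ is
minimising until it reaches $q$. Each of them satisfies (\ref{loop}).

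Finally, let $\sigma$ be an isometry as in (iv). In a uniformising coordinate,
$\sigma$ is a M\"obius transformation of order two. Thus it has two fixed points
$p,q$, and $d\sigma_p=-\mathrm{Id}$. Let $\gamma$ be a unit speed geodesic that
is minimising from $p=\gamma(0)$ to $q=\gamma(\ell)$. Then
$\sigma(\gamma(t))=\gamma(-t)$ for all $t$, so $\gamma(-\ell)=\sigma(q)=q$, and
(\ref{loop}) holds.
\end{proof}

Every sphere of revolution satisfies (iv), so Theorem \ref{yau} contains the
result of Engman \cite{E1} and Zelditch \cite{Z1}. Their result says that a
counterexample to Yau's question has a finite isometry group. We can now restrict
this group further.

\begin{corollary}
If a maximally degenerate metric of area $4\pi$ on $\S^2$ is not round, then its
diameter is less than $\pi$, and its orientation preserving isometries form a
finite cyclic group of odd order.
\end{corollary}
\begin{proof}
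The bound on the diameter is part of Theorem \ref{yau}. The orientation
preserving isometries form a compact group of M\"obius transformations, which is
conjugate to a closed subgroup of $SO(3)$. By Theorem \ref{yau} it has no element
of order two. The only closed subgroups of $SO(3)$ with this property are the
cyclic groups of odd order.
\end{proof}

We do not know whether such a metric exists. For $d<\pi$ the exponentials in
Lemma \ref{res}(ii) and (\ref{P}) no longer cancel. The functions $\Psi_{jl}$ are
then still entire, but the degree bound (\ref{deg}) is lost.

\end{document}
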